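\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mult}{\operatorname{M}}
\newcommand{\Li}[1]{L^{\infty}(#1)}
\newcommand{\Cu}[1]{\mathrm{C}_{0}^{\mathrm{u}}(#1)}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\hp}{\widehat{\varphi}}
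\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Permanence of property (T) for quantum groups]{Ideals, Kazhdan projections and permanence of property (T) for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan, Chirvasitu and Viselter proved that property (T) for a locally compact quantum group is detected by a normal closed quantum subgroup and its quotient, and that it lifts from closed quantum subgroups of finite covolume. We give one short proof of both statements, in full generality. A closed quantum subgroup determines a left ideal in the full group C$^*$-algebra, and in both cases this ideal exhibits the Kazhdan projection as a product of two elements. We also give a direct proof of their theorem that invariant normal states correspond to invariant vectors of the canonical unitary implementation.
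\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Property (T) for locally compact quantum groups (LCQGs) in the sense of Kustermans and Vaes \cite{KV1,KV2} was defined in \cite{DFSW} and developed in \cite{CN,DSV}, following work on the discrete case such as \cite{Fima,KySo}. This paper is about the ways in which it is inherited.

For a closed subgroup $H$ of a locally compact group $G$ there are two basic results of this kind \cite[Exercise 1.8.12 and Theorem 1.7.1]{BHV}. If $H$ is normal, property (T) for $G$ amounts to property (T) for $G/H$ together with property (T) for the pair $(G,H)$. If $G/H$ carries an invariant probability measure, property (T) passes from $H$ to $G$. The first result was extended to discrete quantum groups in \cite[Proposition 4.13]{BBCW}. Brannan, Chirvasitu and Viselter then established both for all LCQGs \cite[Theorems 2.1 and 5.7]{BCV}. We restate these two permanence theorems, the main results of their paper, as Theorem~\ref{thm:main}.

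The proofs in \cite{BCV}, which are the only ones we know in this generality, follow the classical ones and work inside a given representation. They show that the vectors fixed by a normal $\bH\le\bG$ form a $\bG$-invariant subspace, which is reducing by a result of \cite{BDS}. They describe the representations of $\bG/\bH$ by means of the dual inclusion $\widehat{\bG/\bH}\le\widehat{\bG}$, and use \cite[Corollary 3.7]{CN} to pass to the quotient. A separate computation averages $\bH$-invariant vectors in the finite-covolume case.

We replace these steps by one observation. Let $K$ be the kernel of the trivial representation of $A=\Cu{\widehat{\bG}}$, and let $L\subseteq K$ be the closure of the image in $A$ of the normal functionals that vanish on $\Li{\bG/\bH}$. Property (T) says that $K$ annihilates an element on which the trivial representation equals $1$. The hypothesis on $\bH$ supplies an element $b$ with $Lb=0$, and the hypothesis on $\bG/\bH$ supplies an element $c$ with $Kc\subseteq L$. Then
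\[
Kcb\subseteq Lb=0 .
\]
No representation of $\bG$ has to be decomposed, the dual inclusion is not needed, and no earlier theorem on property (T) is used. The argument also gives a formula for the Kazhdan projection of $\bG$ in terms of that of a lattice.

Several of the underlying ideas are well known. The description of property (T) by a Kazhdan projection goes back to Akemann--Walter and Valette \cite{AW,Val}; its quantum versions are \cite[Proposition 6.1]{KySo} and \cite[Proposition 3.2]{CN}. For classical groups, Dumas and Vergara recently proved the statement on normal subgroups with Kazhdan projections, even for uniformly bounded representations \cite[Proposition 1.6]{DV}. Their relative projection lies in a quotient of the group algebra, and differs from our $b$. Preannihilators of coideals are studied as convolution ideals in, for instance, \cite{AS}. In the finite-covolume case, our $c$ is the classical average over $G/H$, whose quantum form appears in \cite[Lemma 2.12]{BCV}.

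The paper is arranged as follows. Section~\ref{sec:prelim} lists the standard facts on LCQGs that we use. Section~\ref{sec:T} proves Theorem~\ref{thm:main} from two elementary lemmas.

Section~\ref{sec:impl} is independent of Section~\ref{sec:T}. It contains a short proof of \cite[Theorem 4.1]{BCV}, on invariant states and the canonical implementation. We do not revisit the results of \cite{BCV} on invariant weights, unimodularity and Drinfeld doubles, none of which is needed here.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the first variable. Representations of C$^*$-algebras are non-degenerate, and are extended to multiplier algebras without change of notation. For a normal semi-finite faithful (n.s.f.)~weight $\theta$ we write $\eta_\theta$ for the GNS map, defined on $\cN_\theta=\{x:\theta(x^*x)<\infty\}$, and $T_\theta=J_\theta\nabla_\theta^{1/2}$ for the closure of $\eta_\theta(x)\mapsto\eta_\theta(x^*)$, $x\in\cN_\theta\cap\cN_\theta^*$.

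Let $\bG=(\Li{\bG},\Delta)$ be a LCQG. The predual $L^1(\bG)$ is a Banach algebra under $\mu\star\omega=(\mu\otimes\omega)\circ\Delta$. A \emph{representation} of $\bG$ on a Hilbert space $\cH$ is a unitary $U\in\Li{\bG}\vt B(\cH)$ with $(\Delta\otimes\id)(U)=U_{13}U_{23}$.

We recall the universal picture from \cite{Kus}. Let $\Delta^{\mathrm u}$ be the co-multiplication of $\Cu{\bG}$ and $\Lambda_\bG:\Cu{\bG}\to\mathrm{C}_0(\bG)$ the reducing morphism. The universal bicharacter $\bV_\bG\in\Mult(\Cu{\bG}\otimes_{\min}\Cu{\widehat{\bG}})$ satisfies $(\Delta^{\mathrm u}\otimes\id)(\bV_\bG)=(\bV_\bG)_{13}(\bV_\bG)_{23}$. Put $\bW_\bG=(\Lambda_\bG\otimes\id)(\bV_\bG)$. Then
\[
\lambda_\bG:L^1(\bG)\to\Cu{\widehat{\bG}},\qquad \lambda_\bG(\omega)=(\omega\otimes\id)(\bW_\bG),
\]
is a contractive homomorphism with dense range. The formula $U=(\id\otimes\Phi)(\bW_\bG)$ is a bijection between the representations $U$ of $\bG$ and the representations $\Phi$ of $\Cu{\widehat{\bG}}$. The trivial representation corresponds to a character $\eps_\bG$, the co-unit of $\widehat{\bG}$. Thus
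\[
\Phi(\lambda_\bG(\omega))=(\omega\otimes\id)(U),\qquad \eps_\bG(\lambda_\bG(\omega))=\omega(\one).
\]

\begin{defn}\label{def:T}
Let $A$ be a C$^*$-algebra with a character $\eps$, and $\Phi$ a representation of $A$. A vector $\zeta$ is \emph{invariant} if $\Phi(a)\zeta=\eps(a)\zeta$ for all $a\in A$. A net $(\zeta_i)$ of unit vectors is \emph{almost invariant} if $\|\Phi(a)\zeta_i-\eps(a)\zeta_i\|\to0$ for all $a\in A$. We say that $(A,\eps)$ has \emph{property (T)} if every representation with almost-invariant vectors has a non-zero invariant vector.
\end{defn}

For $(A,\eps)=(\Cu{\widehat{\bG}},\eps_\bG)$ these are the usual notions for $\bG$ \cite{DFSW}. Since $\lambda_\bG$ has dense range, almost invariance then means that
\begin{equation}\label{eq:almost}
\|(\omega\otimes\id)(U)\zeta_i-\omega(\one)\zeta_i\|\to0\qquad(\forall\omega\in L^1(\bG)).
\end{equation}
Likewise, $\zeta$ is invariant if and only if $(\omega\otimes\id)(U)\zeta=\omega(\one)\zeta$ for all $\omega\in L^1(\bG)$, that is, $U(\xi\otimes\zeta)=\xi\otimes\zeta$ for all $\xi\in L^2(\bG)$.

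A \emph{closed quantum subgroup} $\bH\le\bG$ in the sense of Woronowicz is given by a surjective $*$-homomorphism $\pi:\Cu{\bG}\to\Cu{\bH}$ that respects the co-multiplications. Subgroups in the sense of Vaes are a special case \cite{DKSS}. By \cite[Section 12]{Kus} and \cite{MRW}, $\pi$ determines a non-degenerate $*$-homomorphism $\hpi:\Cu{\widehat{\bH}}\to\Mult(\Cu{\widehat{\bG}})$ and a right action $\alpha_r:\Li{\bG}\to\Li{\bG}\vt\Li{\bH}$ such that
\[
(\pi\otimes\id)(\bV_\bG)=(\id\otimes\hpi)(\bV_\bH),\qquad
\eps_\bG\circ\hpi=\eps_\bH,\qquad
\alpha_r\circ\Lambda_\bG=(\Lambda_\bG\otimes\Lambda_\bH\pi)\circ\Delta^{\mathrm u}.
\]
Applying the last identity to the first leg of $\bV_\bG$ gives $(\alpha_r\otimes\id)(\bW_\bG)=(\bW_\bG)_{13}\,((\id\otimes\hpi)(\bW_\bH))_{23}$. After slicing, this reads
\begin{equation}\label{eq:module}
\lambda_\bG\bigl((\omega\otimes\mu)\circ\alpha_r\bigr)=\lambda_\bG(\omega)\,\hpi(\lambda_\bH(\mu))\qquad(\forall\omega\in L^1(\bG),\ \mu\in L^1(\bH)).
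\end{equation}

The restriction of $\Phi$ to $\bH$ is $\Phi\circ\hpi$, and its invariant vectors are called \emph{$\bH$-invariant}. The pair $(\bG,\bH)$ has \emph{property (T)} if every representation of $\bG$ with almost-invariant vectors has a non-zero $\bH$-invariant vector.

The von Neumann algebra $\Li{\bG/\bH}=\{x\in\Li{\bG}:\alpha_r(x)=x\otimes\one\}$ is mapped by $\Delta$ into $\Li{\bG}\vt\Li{\bG/\bH}$. The subgroup $\bH$ has \emph{finite covolume} if there is a normal state $\omega$ of $\Li{\bG/\bH}$ with
\begin{equation}\label{eq:covol}
(\id\otimes\omega)(\Delta(x))=\omega(x)\one\qquad(\forall x\in\Li{\bG/\bH}).
\end{equation}
A \emph{lattice} is a discrete closed quantum subgroup of finite covolume \cite[Definition 5.5]{BCV}.

Finally, a closed quantum subgroup in the sense of Vaes is \emph{normal} exactly when
\begin{equation}\label{eq:normal}
\Delta(\Li{\bG/\bH})\subseteq\Li{\bG/\bH}\vt\Li{\bG/\bH}.
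\end{equation}
The quotient LCQG $\bG/\bH$ is then $\Li{\bG/\bH}$ with the restriction of $\Delta$; see \cite[Theorem 2.11]{VV} and \cite[Section 4]{KaSo}.

\section{Property (T), extensions and finite covolume}\label{sec:T}

This section is devoted to the following result.

\begin{thm}[{\cite[Theorems 2.1 and 5.7]{BCV}}]\label{thm:main}
Let $\bH$ be a closed quantum subgroup of a LCQG $\bG$ in the sense of Woronowicz.
\begin{enumerate}
\item\label{it:ext} If $\bH$ is normal, then property (T) for $\bG$ is equivalent to the conjunction of property (T) for $\bG/\bH$ and property (T) for the pair $(\bG,\bH)$.
\item\label{it:cov} If $\bH$ has finite covolume and property (T), then $\bG$ has property (T).
\end{enumerate}
\end{thm}

\subsection{Ideals and almost-invariant vectors}

Let $A$ be any C$^*$-algebra with a character $\eps$, and put $K=\ker\eps$. The first lemma is an elementary variant of the construction of the Kazhdan projection.

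\begin{lem}\label{lem:ideal}
For a closed two-sided ideal $I$ of $A$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] in every representation of $A$ with almost-invariant vectors, $I$ annihilates some non-zero vector;
\item[(b)] there is $b\in A$ with $\eps(b)=1$ and $Ib=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(b)$\implies$(a): if $(\zeta_i)$ is almost invariant for $\Phi$, then $\|\Phi(b)\zeta_i\|\to1$, and $I$ annihilates every $\Phi(b)\zeta_i$.

(a)$\implies$(b): extend a faithful non-degenerate representation of $I$ to a representation $\Phi$ of $A$. No non-zero vector is annihilated by $I$, so $\Phi$ has no almost-invariant vectors. Hence there are $a_1,\dots,a_n\in A$ such that $\sum_j\|\Phi(a_j)\zeta-\eps(a_j)\zeta\|^2$ is bounded away from $0$ on the unit vectors $\zeta$. After rescaling the $a_j$, the element
\[
d=\sum_{j=1}^n(a_j-\eps(a_j)\one)^*(a_j-\eps(a_j)\one)\in\Mult(A)
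\]
satisfies $\Phi(d)\ge\one$ and $\eps(d)=0$. Choose $a\in A$ with $\eps(a)=1$ and let $b=(\one-d)_+\,a$. Then $\eps(b)=1$ and $\Phi(b)=0$, so $Ib\subseteq I\cap\ker\Phi=0$.
\end{proof}

Since $A(a-\eps(a)\one)\subseteq K$ for all $a\in A$, the vectors annihilated by $K$ are exactly the invariant ones. The case $I=K$ of the lemma is therefore the known criterion
\begin{equation}\label{eq:kazhdan}
(A,\eps)\text{ has property (T)}\iff\text{there is }z\in A\text{ with }\eps(z)=1\text{ and }Kz=0 .
\end{equation}
For the same reason, such a $z$ satisfies $az=\eps(a)z$ for all $a\in A$. In particular $z^*z=z$, so $z$ is a projection, and in every representation it projects onto the invariant vectors. It is the \emph{Kazhdan projection}.

\subsection{The left ideal of a closed quantum subgroup}

For the rest of the section, $\bH\le\bG$ is as in Theorem~\ref{thm:main}, and $A=\Cu{\widehat{\bG}}$, $\eps=\eps_\bG$, $K=\ker\eps$, $\lambda=\lambda_\bG$. Set
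\[
\cJ=\{\omega\in L^1(\bG):\omega|_{\Li{\bG/\bH}}=0\},\qquad L=\overline{\lambda(\cJ)}\subseteq A .
\]
We have $L\subseteq K$ because $\one\in\Li{\bG/\bH}$.

\begin{lem}\label{lem:L}
The space $L$ is the closed linear span of the elements
\[
a\bigl(\hpi(y)-\eps_\bH(y)\one\bigr),\qquad a\in A,\ y\in\Cu{\widehat{\bH}}.
\]
Consequently, in any representation of $\bG$, the vectors annihilated by $L$ are exactly the $\bH$-invariant ones.
\end{lem}

\begin{proof}
By definition, $\Li{\bG/\bH}$ is the common kernel of the normal functionals
\[
(\omega\otimes\mu)\circ\alpha_r-\mu(\one)\omega,\qquad\omega\in L^1(\bG),\ \mu\in L^1(\bH).
\]
By the Hahn--Banach theorem, these span a dense subspace of $\cJ$. By \eqref{eq:module}, their images under $\lambda$ are the stated elements with $a=\lambda(\omega)$ and $y=\lambda_\bH(\mu)$. Such $a$ and $y$ are dense, which proves the first assertion. The second follows because representations of $A$ are non-degenerate.
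\end{proof}

\subsection{Multiplying the two elements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $b\in\Mult(A)$ and $c\in A$ satisfy
\begin{equation}\label{eq:bc}
\eps(b)=\eps(c)=1,\qquad Lb=0,\qquad Kc\subseteq L .
\end{equation}
Then $cb\in A$, $\eps(cb)=1$ and $Kcb\subseteq Lb=0$, so $\bG$ has property (T) by \eqref{eq:kazhdan}. Both parts of the theorem come down to this.

\smallskip
\eqref{it:ext} By \eqref{eq:normal}, $\cJ$ is a two-sided ideal of $L^1(\bG)$. Hence $L$ is a closed two-sided ideal of $A$, and Lemmas~\ref{lem:ideal} and~\ref{lem:L} give
\[
(\bG,\bH)\text{ has property (T)}\iff\text{there is }b\in A\text{ with }\eps(b)=1\text{ and }Lb=0 .
\]

The representations of $\bG/\bH$ on $\cH$ are the representations $U$ of $\bG$ that lie in $\Li{\bG/\bH}\vt B(\cH)$. This membership means that $(\omega\otimes\id)(U)=0$ for all $\omega\in\cJ$, that is, $\Phi(L)=0$. Restriction maps $L^1(\bG)$ onto $L^1(\bG/\bH)$, so by \eqref{eq:almost} such a $U$ has the same invariant and almost-invariant vectors for $\bG/\bH$ as for $\bG$. Thus property (T) for $\bG/\bH$ is property (T) for $(A/L,\eps)$, and \eqref{eq:kazhdan} gives
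\[
\bG/\bH\text{ has property (T)}\iff\text{there is }c\in A\text{ with }\eps(c)=1\text{ and }Kc\subseteq L .
\]

If both conditions hold, we have \eqref{eq:bc}. Conversely, if $\bG$ has property (T), its Kazhdan projection serves as both $b$ and $c$, because $L\subseteq K$.

\smallskip
\eqref{it:cov} Let $z_\bH\in\Cu{\widehat{\bH}}$ be the Kazhdan projection of $\bH$, and let $\omega\in L^1(\bG)$ extend a state satisfying \eqref{eq:covol}. Put
\[
b=\hpi(z_\bH),\qquad c=\lambda(\omega),
\]
so that $\eps(b)=\eps(c)=1$. Since $yz_\bH=\eps_\bH(y)z_\bH$ for all $y\in\Cu{\widehat{\bH}}$, Lemma~\ref{lem:L} gives $Lb=0$. Condition \eqref{eq:covol} says that $\mu\star\omega-\mu(\one)\omega\in\cJ$ for all $\mu\in L^1(\bG)$. Applying $\lambda$ and using density, we get $ac-\eps(a)c\in L$ for all $a\in A$. Hence $Kc\subseteq L$, and \eqref{eq:bc} holds.
\end{proof}

The proof also identifies the Kazhdan projection.

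\begin{cor}
Let $\bH\le\bG$ have finite covolume and property (T); for example, let $\bH$ be a lattice with property (T). Then the Kazhdan projection of $\bG$ is $\lambda_\bG(\omega)\,\hpi(z_\bH)$, for any normal extension $\omega$ of an invariant normal state of $\Li{\bG/\bH}$.
\end{cor}

\begin{rem}
Surjectivity of $\pi$ was not used in part \eqref{it:cov}. That part therefore holds for any homomorphism from $\bH$ to $\bG$, with $\Li{\bG/\bH}$ understood as the fixed-point algebra of the associated right action.
\end{rem}

\section{Invariant states and their vectors}\label{sec:impl}

The next theorem was proved for discrete quantum groups in \cite[Proposition 4.11]{DSV}, and in general in \cite{BCV}. Recall that an action $\alpha:N\to\Li{\bG}\vt N$ leaves $\rho\in N_*^+$ \emph{invariant} if $(\id\otimes\rho)\circ\alpha=\rho(\cdot)\one$.

\begin{thm}[{\cite[Theorem 4.1]{BCV}}]\label{thm:impl}
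Let $\alpha$ be an action of a LCQG $\bG$ on a von Neumann algebra $N$. Let $\rho\in N_*^+$, and let $\zeta$ be the vector in the positive cone of $L^2(N)$ that represents $\rho$. Then $\alpha$ leaves $\rho$ invariant if and only if $\zeta$ is invariant under the canonical unitary implementation $U_\alpha$.
\end{thm}

The proof in \cite{BCV} first shows that $\alpha$ fixes the support of $\rho$. It then identifies a corner of the crossed product, with its dual weight and modular data, and applies an explicit formula for $U_\alpha$ that is valid for faithful invariant states. We keep the choice of weight made there, but need none of these three steps. Instead we check that $\xi\mapsto\xi\otimes\zeta$ intertwines two Tomita operators, as in Takesaki's proof of his theorem on conditional expectations \cite{Tak}. Uniqueness of the polar decomposition is also the tool behind Krajczok's recent characterization of $U_\alpha$ \cite[Section 3]{Kra}, which we do not use.

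We treat left actions; a right action becomes a left action of the opposite quantum group after a flip. Only the construction of $U_\alpha$ in \cite{Vaes} is needed, and we recall it now. Let $\hp$ be the left Haar weight of $\widehat{\bG}$, with GNS space $L^2(\bG)$. An n.s.f.~weight $\theta$ on $N$ has a dual n.s.f.~weight $\tth$ on
\[
\bG\ltimes N=\bigl(\alpha(N)\cup(\Li{\widehat{\bG}}\otimes\one)\bigr)''.
\]
Its GNS representation is the identity representation on $L^2(\bG)\otimes L^2(N,\theta)$, with
\begin{equation}\label{eq:gns}
\eta_{\tth}\bigl((a\otimes\one)\alpha(x)\bigr)=\eta_{\hp}(a)\otimes\eta_\theta(x)\qquad(\forall a\in\cN_{\hp},\ x\in\cN_\theta),
\end{equation}
and the elements $(a\otimes\one)\alpha(x)$ in \eqref{eq:gns} span a $\sigma$-strong$^*$--norm core for $\eta_{\tth}$ \cite[Definition 3.4 and Proposition 3.10]{Vaes}. The canonical implementation is
\[
U_\alpha=(J_{\hp}\otimes J_\theta)J_{\tth},
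\]
the adjoint of the unitary of \cite[Definition 3.6]{Vaes}. It is a representation of $\bG$ with $\alpha(x)=U_\alpha^*(\one\otimes x)U_\alpha$. Up to the canonical identification of standard forms, it does not depend on $\theta$ \cite[Propositions 3.7 and 4.1, Theorem 4.4]{Vaes}.

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
We may assume that $\rho$ is a state. Define an isometry $v:L^2(\bG)\to L^2(\bG)\otimes L^2(N)$ by $v\xi=\xi\otimes\zeta$. Invariance of $\zeta$ means that $U_\alpha v=v$, and invariance of $\rho$ means that
\begin{equation}\label{eq:invv}
v^*\alpha(x)v=\rho(x)\one\qquad(\forall x\in N).
\end{equation}
The first condition implies the second, because $U_\alpha$ implements $\alpha$.

Conversely, assume \eqref{eq:invv}. Let $p$ be the support of $\rho$, choose an n.s.f.~weight $\rho'$ on $p^\perp Np^\perp$, and use the n.s.f.~weight $\theta=\rho+\rho'(p^\perp\cdot\,p^\perp)$. The projection $p$ lies in the centralizer of $\theta$, so $\eta_\theta(p)$ lies in the positive cone. This vector represents $\theta(p\cdot p)=\rho$, hence equals $\zeta$. In particular $J_\theta\zeta=\zeta$, and
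\[
\langle\eta_\theta(x),\zeta\rangle=\theta(px)=\rho(x)\qquad(\forall x\in\cN_\theta).
\]
We claim that
\begin{equation}\label{eq:tomita}
v^*T_{\tth}\subseteq T_{\hp}\,v^*\qquad\text{and}\qquad v\,T_{\hp}\subseteq T_{\tth}\,v .
\end{equation}

For the first inclusion, let $y=(a\otimes\one)\alpha(x)$ be as in \eqref{eq:gns}. Then $v^*yv=\rho(x)a$ by \eqref{eq:invv}, while $v^*\eta_{\tth}(y)=\rho(x)\eta_{\hp}(a)$. These $y$ span a core and $\eta_{\hp}$ is $\sigma$-strong$^*$--norm closed, so
\[
v^*yv\in\cN_{\hp}\quad\text{and}\quad\eta_{\hp}(v^*yv)=v^*\eta_{\tth}(y)\qquad(\forall y\in\cN_{\tth}).
\]
Applying this to $y$ and $y^*$ gives $T_{\hp}v^*\eta_{\tth}(y)=v^*T_{\tth}\,\eta_{\tth}(y)$ for $y\in\cN_{\tth}\cap\cN_{\tth}^*$. The inclusion follows since $T_{\hp}$ is closed.

For the second, note that $\alpha(p)$ is a projection with $v^*\alpha(p)v=\one$, so $\alpha(p)v=v$. For $a\in\cN_{\hp}\cap\cN_{\hp}^*$ put $y_a=\alpha(p)(a\otimes\one)\alpha(p)$. Then $y_a^*=y_{a^*}$, and \eqref{eq:gns} gives $y_a\in\cN_{\tth}$ with
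\[
\eta_{\tth}(y_a)=\alpha(p)\,v\,\eta_{\hp}(a)=v\,\eta_{\hp}(a).
\]
Hence $T_{\tth}\,v\,\eta_{\hp}(a)=v\,\eta_{\hp}(a^*)$, and the inclusion follows since $T_{\tth}$ is closed.

By \eqref{eq:tomita} we have $vv^*T_{\tth}\subseteq T_{\tth}\,vv^*$ and $v^*T_{\tth}\,v=T_{\hp}$. That is, the range of $v$ reduces $T_{\tth}$, and $v$ identifies the part of $T_{\tth}$ on it with $T_{\hp}$. Uniqueness of the polar decomposition yields $J_{\tth}\,v=vJ_{\hp}$. Therefore
\[
U_\alpha(\xi\otimes\zeta)=(J_{\hp}\otimes J_\theta)(J_{\hp}\,\xi\otimes\zeta)=\xi\otimes\zeta\qquad(\forall\xi\in L^2(\bG)).\qedhere
\]
\end{proof}

\end{document}
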